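\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\SO}{\mathrm{SO}}
\renewcommand{\O}{\mathrm O}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\bKO}{\mathbf{KO}}
\newcommand{\bR}{\mathbf R}
\newcommand{\bC}{\mathbf C}
\newcommand{\bN}{\mathbf N}

\begin{document}
\title{Real K-theory of real Grassmann manifolds and bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ring $KO(G_{n,k})$ and all the groups $KO^q(G_{n,k})$ for every real Grassmann manifold. The ring is generated by the exterior powers of the canonical bundles. Beyond the evident relations there is just one: the determinant line bundle has the same order as the Hopf bundle over $\mathbb RP^{n-1}$. These results come from a decomposition of the real $K$-theory of the Grassmann bundles of a real vector bundle.
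\end{abstract}
\maketitle

\section{Introduction}
Fix $n\ge3$ and $k,l\ge1$ with $k+l=n$. The $k$-planes in $\mathbb R^n$ form the Grassmann manifold $G_{n,k}=\Spin(n)/H_{n,k}$, where $H_{n,k}$ is the preimage of $S(\O(k)\times\O(l))$. It carries the canonical $k$-plane bundle $\gamma$, its complement $\gamma^\perp$, and the Hopf line bundle $\xi=\Lambda^k\gamma$. The purpose of this paper is to compute the real $K$-theory of $G_{n,k}$ for all $n$ and $k$.

The case $k=1$ is classical. Adams \cite{adams} found the ring $KO(\mathbb RP^{n-1})$ in the course of solving the vector field problem for spheres, and Fujii \cite{fujii} found the groups in all degrees. Karoubi \cite[Chapter IV]{karoubi} described the $K$-theory of real projective bundles by means of Clifford modules. The $KO$-groups of \emph{complex} Grassmannians are due to Kono and Hara \cite{kh}.

For $2\le k\le n-2$ the earlier work concerns complex $K$-theory. Oriented Grassmannians were treated by Atiyah and Hirzebruch \cite{ah} and by Sankaran and Zvengrowski \cite{sz}. Podder and Sankaran \cite{ps} computed $K^*(G_{n,k})$ when $4\mid n$ and $k$ is odd. For the other values of $n,k$ they described $K(G_{n,k})$ up to a finite kernel and cokernel, and they bounded the order of $\xi$. We know of no earlier computation of the real $K$-theory in this range.

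Throughout the paper we put
\begin{gather*}
m=\lfloor \tfrac n2\rfloor,\quad s=\lfloor \tfrac k2\rfloor,\quad t=\lfloor \tfrac l2\rfloor,\quad s'=\lfloor \tfrac{k-1}2\rfloor,\quad t'=\lfloor \tfrac{l-1}2\rfloor,\\
a=\binom{s+t}{s},\qquad b=\binom{s'+t'}{s'},\\
\nu=\nu(n)=\#\{\,j : 0<j<n,\ j\equiv0,1,2,4 \bmod 8\,\}.
\end{gather*}
The main results are the following three theorems, which are proved in \S\S4--6.

\begin{theorem}\label{ring}
Put $\lambda_0=\mu_0=1$ and $\theta=\lambda_k$. The assignments $\lambda_p\mapsto[\Lambda^p\gamma]$ and $\mu_q\mapsto[\Lambda^q\gamma^\perp]$ induce a ring isomorphism
\[\Z[\lambda_1,\ldots,\lambda_k;\mu_1,\ldots,\mu_l]/\mathcal I\ \cong\ KO(G_{n,k}),\]
where $\mathcal I$ is generated by\\
(i) $\lambda_{k-p}-\theta\lambda_p$ for $0\le p\le k$, and $\mu_{l-q}-\theta\mu_q$ for $0\le q\le l$;\\
(ii) $\sum_{p+q=j}\lambda_p\mu_q-\binom nj$ for $1\le j\le n$;\\
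(iii) $2^\nu(1-\theta)$.\\
As a group, $KO(G_{n,k})\cong\Z^a\oplus(\Z_{2^\nu})^b$, and $1-[\xi]$ has order exactly $2^\nu$.
\end{theorem}

For a real vector bundle $E\to B$, let $G_k(E)$ be the bundle of $k$-planes in $E$, and let $\PP(E)=G_1(E)$. The Leray--Hirsch theorem does not apply to these bundles in $K$-theory. The next result takes its place.

\begin{theorem}\label{bundle}
Let $E$ be a real vector bundle of rank $n$ over a finite connected complex $B$. There are isomorphisms of $KO^*(B)$-modules as follows.\\
(i) If $k$ or $l$ is odd, then
\[KO^*(G_k(E))\cong KO^*(B)^{a-b}\oplus KO^*(\PP(E))^{b}.\]
(ii) If $k$ and $l$ are even and $E$ has a spin structure, then
\[KO^*(G_k(E))\cong KO^*(B)^{a-b}\oplus T^*(E)^{b}.\]
The module $T^*(E)$, constructed in \S5 from the half-spin representations, does not depend on $k$.
\end{theorem}

\begin{theorem}\label{groups}
For every $q$ we have
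\[KO^{-q}(G_{n,k})\cong KO^{-q}(\mathrm{pt})^{a-b}\oplus (T^{-q})^b.\]
If $k$ or $l$ is odd, then $T^{-q}=KO^{-q}(\mathbb RP^{n-1})$. If both are even, then $T^{-q}$ is given by the following table.
\[
\begin{array}{c|ccc}
q\bmod 8& n\equiv0\bmod 8& n\equiv4\bmod 8& n\equiv2\bmod 4\\ \hline
0&\Z\oplus\Z_{2^{m-1}}&\Z\oplus\Z_{2^m}&\Z\oplus\Z_{2^m}\\
1&\Z_2\oplus\Z_{2^m}&\Z_2\oplus\Z_{2^{m-1}}&(\Z_2)^3\\
2&(\Z_2)^3&\Z_2&(\Z_2)^3\\
3&(\Z_2)^2&0&\Z_{2^m}\\
4&\Z\oplus\Z_{2^{m-1}}&\Z\oplus\Z_{2^{m-2}}&\Z\oplus\Z_{2^{m-1}}\\
5&\Z_{2^{m-1}}&\Z_{2^m}&0\\
6&0&(\Z_2)^2&0\\
7&0&(\Z_2)^2&\Z_{2^{m-1}}
\end{array}
\]
\end{theorem}

The decompositions in the last two theorems come from equivalences of $KO$-module spectra. They therefore also determine $KO$-homology, and $K$-theory with coefficients. We do not determine the products of two general classes of nonzero degree.

The main tool is Hodgkin's equivariant K\"unneth theorem \cite{hodgkin}, in the form for module spectra due to Mathew, Naumann and Noel \cite{mnn}. It is recalled in \S2. In \S3 we decompose the representation ring of $H_{n,k}$ as a module over $R\Spin(n)$, extending the calculation of \cite{ps} to all parities. The remaining problem is to lift this decomposition to real $K$-theory. When $k$ is odd, the Becker--Gottlieb transfer does this (\S4). When $k,l$ are even and $4\mid n$, there is an obstruction to lifting it. We compute the rank of that obstruction from a framed embedding $G_{n-4,k-2}\subset G_{n,k}$ (\S5). In \S6 we obtain the ring, with applications to maps between Grassmannians and to metrics of nonnegative curvature.

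\section{The K\"unneth theorem in real $K$-theory}
Let $\eta\in\pi_1KO$, $\alpha\in\pi_4KO$ and $\beta\in\pi_2KU$ be the usual generators. We identify degrees modulo $8$ by periodicity, so that $\alpha^2=4$. Complexification and realification satisfy
\[c(\alpha)=2\beta^2,\qquad r(1)=2,\quad r(\beta)=\eta^2,\quad r(\beta^2)=\alpha,\quad r(\beta^3)=0.\]
The cofibre of $\eta:\Sigma KO\to KO$ is $KU$, with connecting map $\pm r\beta^{-1}$. There is an equivalence $KU\otimes_{KO}KU\simeq KU\times KU$ given by $x\otimes y\mapsto(xy,\bar xy)$.

For a $KO$-module $\mathbf M$ write $\mathbf M_\C=\mathbf M\otimes_{KO}KU$. Since $\eta$ is nilpotent, \emph{a map of $KO$-modules is an equivalence as soon as its complexification is one.}

Let $G$ be a compact Lie group and $Y$ a finite $G$-complex. We denote by $\bKO_G(Y)$ the cohomology spectrum with $\pi_q\bKO_G(Y)=KO_G^{-q}(Y)$, and we omit $G$ when it is trivial. This spectrum is a module over the commutative ring spectrum $\bR=\bKO_G(\mathrm{pt})$.

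\begin{theorem}[{\cite[\S\S8--9]{mnn}}]\label{kunneth}
The complexification of $\bKO_G(Y)$ is the spectrum of complex equivariant $K$-theory of $Y$. If $G$ is connected and $\pi_1G$ is torsion-free, then for finite $G$-complexes $Y,Z$ the product map
\[\bKO_G(Y)\otimes_\bR\bKO_G(Z)\to\bKO_G(Y\times Z)\]
is an equivalence.
\end{theorem}

In \cite{mnn} the second assertion takes the form that $G$-fixed points give a symmetric monoidal equivalence from $KO_G$-modules to $\bR$-modules. We apply it with $G=\Spin(n)$, $Y=G_{n,k}$, and $Z$ the principal $G$-bundle of a spin vector bundle $E\to B$. This gives
\begin{equation}\label{basechange}
\bKO(G_k(E))\simeq\bKO_G(G_{n,k})\otimes_\bR\bKO(B).
\end{equation}

For a closed subgroup $H\subset G$, the group $\pi_*\bKO_G(G/H)$ is a direct sum over the irreducible real representations of $H$. The summand is $\pi_*KO$, $\pi_*KU$ or $\pi_{*+4}KO$ according as the representation has real, complex or quaternionic type \cite[\S8]{as}. In particular
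\begin{equation}\label{coeff}
\pi_{-1}=0,\qquad\pi_0=RO(H),\qquad\pi_1=\eta\cdot RO(H),\qquad\pi_4=RSp(H).
\end{equation}
We regard $RO(H)$ and $RSp(H)$ as subgroups of the complex representation ring $RH$. Their intersection is the image of realification, so it is annihilated by $\eta$.

\subsection{The transfer}
A bundle $\varphi$ whose fibre is a closed manifold and whose structure group is a compact Lie group has a transfer $\varphi_!$ \cite{bg}. The transfer is induced by an equivariant stable map into the fibre. It commutes with pullback and is linear over the cohomology of the base.

\begin{lemma}\label{transfer}
Let $V\to Y$ be a real vector bundle of odd rank $k$, let $\varphi:\PP(V)\to Y$ be the projection, and let $L$ be the canonical line bundle over $\PP(V)$. Then $\varphi_!(1)=1$ and $\varphi_!(L)=\Lambda^kV$ in $KO(Y)$. The same holds equivariantly.
\end{lemma}
\begin{proof}
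It is enough to prove the identities in $RO(\O(k))\subset R\O(k)$. There the transfer is Segal's induction \cite{nishida}. On a dense set of elements $g$, the induced character is the sum of the values of the given character at the fixed points of $g$ \cite{segal}. A generic $g\in\O(k)$ fixes exactly one line, and acts on it by $\det g$.
\end{proof}

\section{The representation ring of $H_{n,k}$}
From now on $G=\Spin(n)$ and $H=H_{n,k}$. The identity component $H^0=(\Spin(k)\times\Spin(l))/\langle(-1,-1)\rangle$ has index two in $H$. We use $\lambda_p,\mu_q,\theta$ also for the corresponding real representations of $H$. Thus $\theta$ is the sign character of $H/H^0$.

Let $\Pi_h$ be the polynomial ring on the $h$ coefficients of the general reciprocal polynomial $P(x)=1+p_1x+\cdots+p_1x^{2h-1}+x^{2h}$. The formal factorisation $P(x)=\prod_i(1+z_ix+x^2)$ identifies $\Pi_h$ with the ring of symmetric polynomials in $z_1,\ldots,z_h$. Multiplication of reciprocal polynomials gives an inclusion $\Pi_{h+h'}\subset\Pi_h\otimes\Pi_{h'}$. It is standard that the larger ring is free of rank $\binom{h+h'}h$ over the smaller, with a basis containing $1$; see \cite[Lemma 4.2]{ps}.

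Let $S$ be the quotient of $\Z[\lambda;\mu]$ by the relations (i) of Theorem \ref{ring}. These include $\theta^2=1$ and $\mu_l=\theta$. Define two further quotients:
\begin{itemize}
\item $S_+$ is obtained by putting $\theta=1$;
\item $S_-$ is obtained by putting $\theta=-1$, together with $\lambda_s=0$ if $k$ is even and $\mu_t=0$ if $l$ is even.
\end{itemize}
In $S_\pm$ we can factor
\[\sum_p\lambda_px^p=\varepsilon_k(x)P(x),\qquad\sum_q\mu_qx^q=\varepsilon_l(x)Q(x),\]
with $P,Q$ reciprocal. Here $\varepsilon_j=1\pm x$ for odd $j$. For even $j$, $\varepsilon_j=1$ in $S_+$ and $\varepsilon_j=1-x^2$ in $S_-$. The coefficients of $P$ and $Q$ identify
\[S_+=\Pi_s\otimes\Pi_t,\qquad S_-=\Pi_{s'}\otimes\Pi_{t'}.\]

Fix polynomials $e_1=1,e_2,\ldots,e_a$ in $\Z[\lambda;\mu]$ which map to a basis of $S_+$ over $\Pi_{s+t}$. Likewise fix $f_1=1,f_2,\ldots,f_b$ mapping to a basis of $S_-$ over $\Pi_{s'+t'}$, and put $y_j=(1-\theta)f_j$.

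If $k$ and $l$ are both odd, the factorisations already hold in $S$, with $\varepsilon_k=\varepsilon_l=1+\theta x$. Then $S=\Z[\theta]/(\theta^2-1)\otimes\Pi_s\otimes\Pi_t$ and $a=b$. In this case we take $e_i=f_i$ with image in $\Pi_s\otimes\Pi_t$.

Let $\Lambda_j\in RG$ be the exterior powers of the standard representation. They restrict to $H$ according to
\begin{equation}\label{tri}
\sum_j\Lambda_jx^j=\varepsilon_k(x)\varepsilon_l(x)\,P(x)Q(x).
\end{equation}
The factor $\varepsilon_k\varepsilon_l$ has constant term $1$. Hence the $\Lambda_j$ and the coefficients of $PQ$ are related by a unitriangular substitution.

We recall the following facts from \cite{husemoller}.
\begin{itemize}
\item $R\Spin(2h+1)$ is free over $R\SO(2h+1)=\Pi_h$ on $1$ and the spin representation $\Delta_h$, with $\Delta_h^2=P(1)$. For $h\ge1$ it is the polynomial ring on $\Lambda_1,\ldots,\Lambda_{h-1},\Delta_h$.
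\item For $h\ge1$, $R\Spin(2h)$ is free over $R\Spin(2h+1)$ on $1,\Delta_h^+$. Conjugation by a reflection fixes $R\Spin(2h+1)$ and exchanges $\Delta_h^+$ with $\Delta_h^-=\Delta_h-\Delta_h^+$.
\item For $h\ge2$, $R\Spin(2h)$ is the polynomial ring on $\Lambda_1,\ldots,\Lambda_{h-2}$, $\Delta_h^+,\Delta_h^-$, and $\Delta_h^+\Delta_h^-=\Lambda_{h-1}+\Lambda_{h-3}+\cdots$.
\end{itemize}
The spin and half-spin representations of $G$ itself are written $\Delta$ and $\Delta^\pm$.

\begin{proposition}\label{rep}
(i) Suppose that $k$ and $l$ are odd. Then $RH$ is free on $e_1,\ldots,e_a$ over the ring
\[\Gamma=RG[\theta]/(\theta^2-1,\ \Delta^--\theta\Delta^+).\]
(ii) Suppose that $l$ is even. Put $\bar R=RG/(\Delta)$ if $k$ is odd, and $\bar R=RG/(\Delta^+,\Delta^-)$ if $k$ is even. Then
\[RH=\bigoplus_{i=1}^aRG\cdot e_i\ \oplus\ \bigoplus_{j=1}^b\bar R\cdot y_j,\]
where the summands are free of rank one over $RG$ and $\bar R$ respectively.
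\end{proposition}
\begin{proof}
(i) The centre of $G$ has order four. It lies in $H$ and meets $H^0$ in $\{\pm1\}$. Grade $RH$ by the characters of this centre. Each irreducible representation of $H^0$ has exactly two extensions to $H$. They differ by the factor $\theta$ and lie in different degrees. Consequently, a family of homogeneous elements which restricts to a $\Z$-basis of $RH^0$ is a basis of $RH$ over $\Z[\theta]/(\theta^2-1)$.

The ring $RH^0$ is free over $\Pi_s\otimes\Pi_t$ on $1,\Delta_s\Delta_t$. The coefficients of $P$ and $Q$ are homogeneous. So are $\Delta^\pm$, which lie in different degrees and both restrict to $\Delta_s\Delta_t$. Hence $\Delta^-=\theta\Delta^+$ in $RH$, and $RH$ is free over $S$ on $1,\Delta^+$.

In $\Gamma$ we have $\theta(\Delta^+)^2=\Lambda_{m-1}+\Lambda_{m-3}+\cdots$. So $\Gamma$ is free on $1,\Delta^+$ over the polynomial algebra on $\Lambda_1,\ldots,\Lambda_{m-1}$ with coefficients in $\Z[\theta]/(\theta^2-1)$. By \eqref{tri}, this algebra maps isomorphically onto $\Z[\theta]/(\theta^2-1)\otimes\Pi_{s+t}$. The assertion follows.

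(ii) Let $\sigma$ be conjugation by an element of $H\setminus H^0$. An irreducible representation of $H$ is of one of two kinds. Either it is induced from an irreducible representation of $H^0$ moved by $\sigma$, and its character vanishes off $H^0$. Or it is one of the two extensions of an irreducible representation fixed by $\sigma$. This gives an exact sequence of $RG$-modules
\[0\to(1-\theta)RH\to RH\to(RH^0)^\sigma\to0.\]
We show that the $e_i$ form an $RG$-basis of the quotient, and that the $y_j$ form an $\bar R$-basis of the kernel.

Put $A=R\Spin(2s+1)\otimes R\Spin(2t+1)$. Let $A^0$ be the part of $A$ on which $(-1,-1)$ acts trivially. It is free over $S_+$ on $1,\Delta_s\Delta_t$. Since $m=s+t$ and $\Delta_m$ restricts to $\Delta_s\Delta_t$, the ring $A^0$ is free over $R\Spin(2m+1)$ on the $e_i$. If $k$ is odd, then $(RH^0)^\sigma=A^0$ and $RG=R\Spin(2m+1)$, as required.

If $k$ is even, an element of $R\Spin(k)\otimes R\Spin(l)$ has a unique expression
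\[w_0+w_1\Delta_s^++w_2\Delta_t^++w_3\Delta_s^+\Delta_t^+,\qquad w_i\in A.\]
It is fixed by $\sigma$ exactly when $2w_1=-w_3\Delta_t$ and $2w_2=-w_3\Delta_s$. As $\Delta_t$ is a polynomial generator of $A$, this forces $w_3\in2A$. So the invariants are free over $A$ on $1$ and $\Delta_s^+\Delta_t^++\Delta_s^-\Delta_t^-$. The latter is the restriction of $\Delta^+$. Hence $(RH^0)^\sigma=A^0\oplus A^0\Delta^+$, which is free on the $e_i$ over $RG=R\Spin(2m+1)\oplus R\Spin(2m+1)\Delta^+$.

The kernel $(1-\theta)RH$ is isomorphic to the ring of restrictions of virtual characters to $H\setminus H^0$, with $1-\theta$ corresponding to $1$. Consider an irreducible representation of $\Spin(l)$ on which $-1$ acts nontrivially. Its highest weight has nonzero last coordinate, so it is moved by $\sigma$. Thus $\Delta$, or $\Delta^\pm$, vanishes on $H\setminus H^0$. It also follows that every irreducible representation of the second kind is the restriction of a representation of $\O(k)\times\O(l)$.

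The representation ring of an orthogonal group is generated by the exterior powers \cite{minami}. So our ring of restrictions is a quotient of $S_-$. It equals $S_-$, because on $H\setminus H^0$ the pair $(P,Q)$ runs through all pairs of characteristic polynomials of $\SO(2s')\times\SO(2t')$. Finally, $\bar R=\Z[\Lambda_1,\ldots,\Lambda_{s'+t'}]$ maps isomorphically onto $\Pi_{s'+t'}$ by \eqref{tri}.
\end{proof}

\section{$KO$-theory of $G_k(E)$ when $k$ is odd}
Orthogonal complementation exchanges $k$ and $l$. So in proving Theorem \ref{bundle}(i) we may assume that $k$ is odd. Let $F=\PP(\gamma)$ be the space of pairs consisting of a $k$-plane in $E$ and a line in that plane. It has projections $\varphi:F\to G_k(E)$ and $\psi:F\to\PP(E)$. Define
\[\Phi=\varphi_!\psi^*:\bKO(\PP(E))\to\bKO(G_k(E)).\]
This map is $\bKO(B)$-linear. By Lemma \ref{transfer},
\begin{equation}\label{phi}
\Phi(1)=1,\qquad\Phi(L)=\Lambda^k\gamma.
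\end{equation}
The polynomials $e_i,f_j$ define classes on $G_k(E)$ by substituting the exterior powers of $\gamma$ and $\gamma^\perp$.

If $n$ is even, define
\[\Psi:\bKO(\PP(E))^a\to\bKO(G_k(E)),\qquad(w_i)\mapsto\sum_ie_i\Phi(w_i).\]
If $n$ is odd, let $\varpi:\PP(E)\to B$ be the projection and let $\overline{\bKO}$ be the fibre of $\varpi_!$. By Lemma \ref{transfer}, $\varpi_!\varpi^*$ is the identity. Hence $\bKO(\PP(E))\simeq\bKO(B)\oplus\overline{\bKO}$. In this case define
\[\Psi:\bKO(B)^a\oplus\overline{\bKO}^{\,b}\to\bKO(G_k(E)),\qquad(x_i;w_j)\mapsto\sum_ie_ix_i+\sum_jf_j\Phi(w_j).\]

\begin{proof}[Proof of Theorem \ref{bundle}(i)]
It suffices to show that $\Psi$ is an equivalence. The map is built from $\O(n)$-equivariant stable maps and classes on the fibres, so it commutes with restriction to subcomplexes of $B$. Induction over the cells reduces us to the case where $B$ is a point.

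By Theorem \ref{kunneth}, $\Psi$ is then obtained by base change from its $G$-equivariant version. It suffices to show that the complexification of that version is an equivalence. Its source and target have homotopy only in even degrees, and $\pi_0$ is described by Proposition \ref{rep}.

Suppose that $n$ is even. Then $RH_{n,1}=\Gamma$, with $L$ corresponding to $\theta$. This $RG$-module is generated by $1$ and $\theta$. By \eqref{phi}, $\Phi$ is therefore the structure map $\Gamma\to RH_{n,k}$. So $\Psi$ is bijective by Proposition \ref{rep}(i).

Suppose that $n$ is odd. Then $RH_{n,1}=RG\oplus\bar R\cdot(1-L)$, and $\varpi_!(1)=\varpi_!(L)=1$. So the kernel of $\varpi_!$ is $\bar R\cdot(1-L)$. By \eqref{phi}, $f_j\Phi(1-L)=y_j$. So $\Psi$ is bijective by Proposition \ref{rep}(ii).
\end{proof}

Taking $B$ to be a point proves Theorem \ref{groups} when $k$ or $l$ is odd. By \cite[Theorem 7.4]{adams}, $KO(\mathbb RP^{n-1})=\Z\oplus\Z_{2^\nu}(1-L)$. Together with \eqref{phi}, this gives
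\begin{equation}\label{degzero}
KO(G_{n,k})=\bigoplus_{i=1}^a\Z\,e_i\ \oplus\ \bigoplus_{j=1}^b\Z_{2^\nu}\,y_j.
\end{equation}

\section{$KO$-theory of $G_k(E)$ when $k$ and $l$ are even}
In this section $k=2s$, $l=2t$ and $n=2m$. Put $\bN=\bKO_G(G_{n,k})$. We build the $\bR$-module $\bN$ from cells, following the Koszul resolution of $RG/(\Delta^+,\Delta^-)$. The first step is to define an $\bR$-module $\bC$, a map $\iota:\bR\to\bC$, and a class $\kappa$ in $\pi_*\bC$.

\emph{The case $m$ even.} The half-spin representations are real if $m\equiv0\bmod4$ and quaternionic if $m\equiv2\bmod4$. They lie in $\pi_d\bR$, with $d=0$ and $d=4$ respectively. Let $\bC$ be the cofibre of
\[(\Delta^+,\Delta^-):\Sigma^d\bR\oplus\Sigma^d\bR\to\bR.\]
Let $\kappa\in\pi_{2d+1}\bC=\pi_1\bC$ be a class with boundary $(\Delta^-,-\Delta^+)$.

\emph{The case $m$ odd.} Here $\Delta^-$ is the conjugate of $\Delta^+$. Let $\bC$ be the cofibre of
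\[\bR_\C\to\bR,\qquad x\mapsto r(\Delta^+x).\]
The representation $\Delta^+\Delta^-$ is real and $r(\beta^{-1})=0$, so this map kills $\beta^{-1}\Delta^-$. Let $\kappa\in\pi_{-1}\bC$ be a class with boundary $\beta^{-1}\Delta^-$.

In both cases $\bC_\C$ is the cofibre of $(\Delta^+,\Delta^-):\bR_\C^2\to\bR_\C$. Up to a power of $\beta$, the complexification of $\kappa$ has boundary $(\Delta^-,-\Delta^+)$. For odd $m$ this follows from the splitting of $KU\otimes_{KO}KU$ and the identity $\bar\beta=-\beta$. Since $\Delta^+,\Delta^-$ is a regular sequence in $RG$, we conclude that
\begin{equation}\label{koszul}
\pi_0\bC_\C=\bar R,\qquad\pi_1\bC_\C\text{ is free of rank one over }RG\text{ on }\kappa.
\end{equation}

\begin{proposition}\label{cells}
(i) If $m$ is odd, then $\bN\simeq\bR^a\oplus\mathbf D^b$, where $\mathbf D$ is the cofibre of $\kappa:\Sigma^{-1}\bR\to\bC$.\\
(ii) If $m$ is even, there are matrices $\Omega$ and $\Omega'$ over $RO(G)$, of sizes $a\times b$ and $b\times b$, such that $\bN$ is the cofibre of
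\[(\eta\,\Omega,\ \kappa I+\iota\eta\,\Omega'):\Sigma\bR^b\to\bR^a\oplus\bC^b.\]
In both cases the generators of $\bR^a$ map to the $e_i$, and the $b$ copies of $\iota(1)$ map to the $y_j$.
\end{proposition}
\begin{proof}
We have $y_j\Delta^\pm=0$ in $RH$. For even $m$, this identity holds in $\pi_d\bN$ by \eqref{coeff}. For odd $m$, it shows that the module map $x\mapsto y_jr(\Delta^+x)=r(y_j\Delta^+x)$ is null. In either case $y_j:\bR\to\bN$ extends over $\bC$. Together with the $e_i$, this gives a map $\bR^a\oplus\bC^b\to\bN$. Write $\kappa_j$ for the class $\kappa$ in the $j$th copy of $\bC$.

If $m$ is odd, $\kappa_j$ maps into $\pi_{-1}\bN=0$. So our map extends over $\bR^a\oplus\mathbf D^b$.

If $m$ is even, $\kappa_j$ maps to $\eta w$ for some $w\in RO(H)$. We claim that $w$ may be taken in the $RO(G)$-span of the $e_i$ and the $y_j$. For $d=0$ this follows from Proposition \ref{rep}, since $RO(G)=RG$.

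For $d=4$, write $w=w_++w_-$ according to the sign by which $-1\in G$ acts. Both parts are real. The elements of $RG$ of sign $+$ are real, and those of sign $-$ are quaternionic. By Proposition \ref{rep}, $w_+$ lies in the required span, while $w_-$ is quaternionic as well as real. Hence $\eta w_-=0$, which proves the claim.

We can therefore subtract from each $\kappa_j$ an $\eta$-multiple, coming from $\bR^a\oplus\bR^b$, so that the difference maps to zero in $\bN$. This defines $\Omega$ and $\Omega'$, and gives a map from the stated cofibre to $\bN$.

Now complexify the map constructed in either case. The multiples of $\eta$ vanish. By \eqref{koszul} the source has no odd homotopy, and its $\pi_0$ is $RG^a\oplus\bar R^b$. By Proposition \ref{rep}(ii) the map is an equivalence.
\end{proof}

Write a subscript $0$ for base change along $\bR\to KO$. Thus $\bN_0=\bKO(G_{n,k})$. Both half-spin representations have dimension $2^{m-1}$. Hence $(\bC_0)_\C$ has $\pi_0=\Z_{2^{m-1}}$ and $\pi_1=\Z$, and $\kappa$ is $2^{m-1}$ times a generator of the latter. Proposition \ref{cells} now shows that
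\begin{equation}\label{complex}
K(G_{n,k})/\text{torsion is a free abelian group on }e_1,\ldots,e_a.
\end{equation}

The next lemma says that for even $m$ the obstruction $\Omega$ is as large as it can be.

\begin{lemma}\label{rank}
Let $m$ be even. The integer matrix $\Omega_0$ has rank $b$ modulo $2$.
\end{lemma}
\begin{proof}
Put $X=G_{n,k}$, and let $\rho\le b$ be the rank of $\Omega_0$ modulo $2$. Let $W$ be the image of $KO^4(X)$ under complexification in
\[(K(X)/\text{torsion})\otimes\Z_2\cong(\Z_2)^a.\]
We show that $b\le\dim W\le\rho$.

After a change of basis in $KO^a$, the last $a-\rho$ rows of $\Omega_0$ are even. As $2\eta=0$, the projection onto these coordinates extends to a map of $KO$-modules $\bKO(X)\to KO^{a-\rho}$. It induces a surjection $K(X)\to\Z^{a-\rho}$. Since $c(\alpha)=2\beta^2$, the reduction of this surjection modulo $2$ kills $W$. So $\dim W\le\rho$.

For the lower bound, write $\mathbb R^n=\mathbb R^2\oplus\mathbb R^{n-4}\oplus\mathbb R^2$. Embed $X'=G_{n-4,k-2}$ in $X$ by $V\mapsto\mathbb R^2\oplus V$. (If $k=2$ or $l=2$, then $X'$ is a point.) Let $\gamma'$ be the canonical bundle of $X'$. The tangent bundle of $X$ is $\gamma\otimes\gamma^\perp$, so the normal bundle of $X'$ is
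\[\mathbb R^4\oplus2\gamma'\oplus2\gamma'^\perp.\]
This bundle is trivial, of rank $2n-4\equiv4\bmod8$. The Pontrjagin--Thom collapse therefore gives a Gysin map $KO(X')\to KO^4(X)$.

By \eqref{complex}, $K(X')/\text{torsion}$ has rank $\binom{m-2}{s-1}=b$. It is generated by polynomials in the exterior powers of $\gamma'$ and $\gamma'^\perp$. These classes are real. They also extend to $X$, because $\gamma$ and $\gamma^\perp$ restrict to $\gamma'\oplus\mathbb R^2$ and $\gamma'^\perp\oplus\mathbb R^2$. Hence the restriction $K(X)\to K(X')$ is onto modulo torsion.

As $k$ and $l$ are even, $w_1(\gamma\otimes\gamma^\perp)=0$, and $w_2(\gamma\otimes\gamma^\perp)$ is a multiple of $w_1(\xi)^2$. The latter class is the reduction of $c_1(\xi\otimes\C)$. So $X$ is a $\Spin^c$ manifold, and $X'$ inherits such a structure from the framing.

By Poincar\'e duality, the complex Gysin map is the map $K_0(X')\to K_0(X)$ in $K$-homology. Modulo torsion, this is the transpose of the restriction map, so it is a split injection. Its image modulo $2$ has dimension $b$. This image lies in $W$, since $K(X')/\text{torsion}$ is generated by real classes. So $\dim W\ge b$.
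\end{proof}

Define $\mathbf T=\bR\oplus\mathbf D$ for odd $m$. For even $m$, let $\mathbf T$ be the cofibre of $(\eta,\kappa):\Sigma\bR\to\bR\oplus\bC$. For a spin bundle $E\to B$ put
\[T^{-q}(E)=\pi_q\bigl(\mathbf T\otimes_\bR\bKO(B)\bigr).\]
This definition does not involve $k$.

\begin{proof}[Proof of Theorem \ref{bundle}(ii)]
Apply \eqref{basechange} to Proposition \ref{cells}. For odd $m$ this gives the result at once.

For even $m$, regard $\Omega$ and $\Omega'$ as matrices over $KO(B)$. Since $2\eta=0$, we may alter $\Omega$ by even integers. By Lemma \ref{rank} and the surjectivity of $GL_a(\Z)\to GL_a(\Z_2)$, a change of basis arranges that the top $b\times b$ block of $\Omega_0$ is the identity. The ideal $\widetilde{KO}(B)$ is nilpotent, so the top block of $\Omega$ is invertible.

Row operations over $KO(B)$ now reduce $\Omega$ to $\binom I0$. Next apply the automorphism of the target which subtracts $\iota\Omega'$ times the first $b$ coordinates from the coordinates in the copies of $\bC$. This removes $\Omega'$. The cofibre is then the sum of $a-b$ copies of $\bKO(B)$ and $b$ copies of $\mathbf T\otimes_\bR\bKO(B)$.
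\end{proof}

\subsection{Computation over a point}
\begin{proof}[Proof of Theorem \ref{groups}]
It remains to compute $\pi_*\mathbf T_0$. We list homotopy groups in the degrees $0,1,\ldots,7$.

\emph{The case $m$ odd.} Here $m\ge3$, and $\bC_0$ is the cofibre of $2^{m-1}r:KU\to KO$. The values of $r$ recorded in \S2 give
\[\pi_*\bC_0:\quad\Z_{2^m},\ \Z_2,\ \Z_2,\ \Z,\ \Z_{2^{m-1}},\ 0,\ 0,\ \Z.\]
We have $\kappa=2^{m-1}\zeta$, where $\zeta$ generates $\pi_{-1}\bC_0\cong\pi_{-2}KU$. Thus $\eta\kappa=0$. Also $\alpha\kappa$ is $2^m$ times a generator of $\pi_3\bC_0$, since $c(\alpha)=2\beta^2$. The cofibre sequence for $\mathbf D_0$ now determines its homotopy, except that $\pi_1$ and $\pi_2$ are extensions of $\Z_2$ by $\Z_2$. The quotients are generated by $\eta$ and $\eta^2$ on the top cell.

The class $\zeta$ extends to a map $\Sigma^{-1}KO/2^{m-1}\to\mathbf D_0$ which is the identity on the top cell. For $j\ge2$ the mod $2^j$ Moore spectrum has $\pi_2\cong(\Z_2)^2$. So $\eta$ lifts to an element of order two in $\pi_1\mathbf D_0$, and $\eta$ times that element lifts $\eta^2$. Both extensions split, and
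\[\pi_*\mathbf D_0:\quad\Z_{2^m},\ (\Z_2)^2,\ (\Z_2)^2,\ \Z_{2^m},\ \Z_{2^{m-1}},\ 0,\ 0,\ \Z_{2^{m-1}}.\]
Adding $\pi_*KO$ gives the last column of the table.

\emph{The case $m$ even.} Both $\Delta^\pm$ restrict to the same element $\delta\in\pi_dKO$. Explicitly, $\delta=2^{m-1}$ if $d=0$, and $\delta=2^{m-2}\alpha$ if $d=4$. Let $\mathbf M$ be the cofibre of $\delta:\Sigma^dKO\to KO$. Subtracting one cell of $\bC_0$ from the other gives $\bC_0\simeq\mathbf M\oplus\Sigma^{d+1}KO$. The long exact sequence, with the same fact about Moore spectra when $d=0$, gives
\[
\begin{array}{ll}
\pi_*\mathbf M\ (d=0):&\Z_{2^{m-1}},\ \Z_2,\ (\Z_2)^2,\ \Z_2,\ \Z_{2^{m-1}},\ 0,\ 0,\ 0;\\
\pi_*\mathbf M\ (d=4):&\Z_{2^m},\ \Z_2,\ \Z_2,\ 0,\ \Z_{2^{m-2}},\ 0,\ \Z_2,\ \Z_2.
\end{array}
\]
The component of $\kappa$ in $\Sigma^{d+1}KO$ is $\pm\delta$. Its component in $\pi_1\mathbf M$ is a multiple of $\iota\eta$, and it can be removed as $\Omega'$ was above. Hence $\mathbf T_0\simeq\mathbf M\oplus\mathbf U$, where $\mathbf U$ is the cofibre of
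\[(\eta,\delta):\Sigma KO\to KO\oplus\Sigma^{d+1}KO.\]
Collapsing $\Sigma^{d+1}KO$ leaves the cofibre of $\eta$. So $\mathbf U$ is the fibre of
\[\pm\delta\,r\beta^{-1}:KU\to\Sigma^{d+2}KO.\]
This map is zero on $\pi_0$ and $\pi_4$. On $\pi_2$ and $\pi_6$ it takes generators to $\pm2\delta$ and $\pm\alpha\delta$. Therefore
\[
\begin{array}{ll}
\pi_*\mathbf U\ (d=0):&\Z,\ \Z_{2^m},\ \Z_2,\ \Z_2,\ \Z,\ \Z_{2^{m-1}},\ 0,\ 0;\\
\pi_*\mathbf U\ (d=4):&\Z,\ \Z_{2^{m-1}},\ 0,\ 0,\ \Z,\ \Z_{2^m},\ \Z_2,\ \Z_2.
\end{array}
\]
Adding $\pi_*\mathbf M$ gives the first two columns.
\end{proof}

For even $n$ we have $\nu=m-1$ if $8\mid n$, and $\nu=m$ otherwise. So in every case above, $\pi_0\bC_0$ is cyclic of order $2^\nu$, generated by $\iota(1)$. The last cells in Proposition \ref{cells} do not change $\pi_0$. For even $m$ this is because $\pi_{-1}KO=\pi_{-2}KO=0$. For odd $m$ it is because $\eta\kappa=0$ and $\kappa$ has infinite order. Hence \eqref{degzero} also holds when $k$ and $l$ are even.

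\section{The ring $KO(G_{n,k})$ for arbitrary values of $n,k$}
\begin{proof}[Proof of Theorem \ref{ring}]
Let $\mathcal A=\Z[\lambda;\mu]/\mathcal I$. The relations (i) hold in $KO(G_{n,k})$ by the Hodge star isomorphism. The relations (ii) hold because $\gamma\oplus\gamma^\perp$ is trivial. Relation (iii) holds by \eqref{degzero}, since $y_1=1-\theta$. So there is a ring homomorphism $\mathcal A\to KO(G_{n,k})$.

The ring $\mathcal A/(1-\theta)$ is a quotient of $S_+$. By (i), the element $1-\theta$ is annihilated by $1+\theta$, by $\lambda_s$ if $k$ is even, and by $\mu_t$ if $l$ is even. So $(1-\theta)\mathcal A$ is a cyclic $S_-$-module.

On each of these two modules, the relations (ii) read
\[\varepsilon_k(x)\varepsilon_l(x)P(x)Q(x)=(1+x)^n.\]
The polynomial $\varepsilon_k\varepsilon_l$ is invertible in $\Z[[x]]$, so the coefficients of $PQ$ act as integers. It follows that the $e_i$ generate $\mathcal A/(1-\theta)$ as a group, and that the $y_j$ generate $(1-\theta)\mathcal A$. By (iii) we obtain a surjection
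\[\Z^a\oplus(\Z_{2^\nu})^b\to\mathcal A.\]
Its composite with $\mathcal A\to KO(G_{n,k})$ is bijective by \eqref{degzero}. Both maps are therefore bijective.
\end{proof}

We close with two applications.

\begin{corollary}
(i) The bundle $N\xi$ over $G_{n,k}$ is trivial if and only if it is stably trivial, and this happens if and only if $2^{\nu(n)}$ divides $N$.\\
(ii) Let $n'\ge3$. If some map $G_{n,k}\to G_{n',k'}$ is nontrivial on fundamental groups, then $\nu(n)\le\nu(n')$. In particular $n\le n'+3$.
\end{corollary}
\begin{proof}
(i) By Theorem \ref{ring}, stable triviality forces $2^\nu\mid N$. For the converse, the Clifford algebra of $\mathbb R^n$ has a graded real module $W_0\oplus W_1$ with $\dim W_i=2^\nu$ \cite{abs}. The product of an orthonormal basis of a $k$-plane maps $W_0$ isomorphically onto $W_0$ or $W_1$. This map depends only on the orientation of the basis and changes sign with it. It therefore trivialises $\xi\otimes W_0=2^\nu\xi$.

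(ii) Such a map pulls $\xi$ back to $\xi$, so (i) applies. The function $\nu$ is nondecreasing and takes no value more than four times.
\end{proof}

The next statement answers, for real Grassmannians, the stable converse soul question studied by Gonz\'alez-\'Alvaro and Zibrowius \cite{gz}. The deduction from $K$-theory is the standard one, which is used there as well.

\begin{corollary}
Let $V$ be a real vector bundle over $G_{n,k}$. For some $N$, the bundle $V\oplus\mathbb R^N$ is homogeneous, and its total space has a complete metric of nonnegative sectional curvature.
\end{corollary}
\begin{proof}
By Theorem \ref{ring}, $[V]$ is a difference of homogeneous bundles. Every representation of $H$ is a summand of the restriction of a representation of $G$. So the negative term has a homogeneous complement in a trivial bundle. Hence $V\oplus\mathbb R^N\cong G\times_HU$ for some $N$ and some orthogonal representation $U$ of $H$. By O'Neill's formula, this manifold inherits nonnegative curvature from $G\times U$.
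\end{proof}

\end{document}
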